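\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bo}{{\rm O}}
\newcommand{\so}{{\rm o}}

\title[Growth and gaps of optimal Robin eigenvalues]{A short proof of the growth and gap estimates for optimal eigenvalues of the Robin Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Robin Laplacian, Optimal eigenvalues, Minimax principle}
\subjclass[2020]{35P15, 49Q10}

\begin{document}

\begin{abstract}
Let $\lambda_n^*$ be the infimum of the $n^{\rm th}$ Robin eigenvalue over domains of given volume in $\mathbb{R}^N$. Antunes, Freitas and Kennedy proved that $\lambda_n^*=\bo(n^{1/N})$ and that the differences between consecutive terms of $a_n=(\lambda_n^*)^{N/2}$ tend to zero. We obtain both facts in a few lines from the minimax formula alone. The second follows from the inequality $a_{n+1}(a_{n+1}-a_n)\leq K$, with $K$ explicit, which also improves their rate of decay. Their bounds for individual gaps and their Wolf--Keller type theorem are recovered by the same method.
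\end{abstract}

\maketitle

\section{Introduction}

The question of how small an eigenvalue of the Laplacian can be on a domain of given volume dates back to Rayleigh. For Robin conditions with a positive boundary parameter, the first eigenvalue is smallest on a ball~\cite{boss,dane2} and the second on a pair of equal balls~\cite{kenn1}, just as for the Dirichlet problem. For higher eigenvalues the two problems part ways, and the answer depends in general on the parameter~\cite{kenn2}.

The difference is most visible at high frequencies. By Weyl's law, the $n^{\rm th}$ eigenvalue of a fixed domain in $\mathbb{R}^N$ is of order $n^{2/N}$. The main result of Antunes, Freitas and Kennedy~\cite{afk} is that the optimal Robin values $\lambda_n^*$ nevertheless satisfy
\[
\lambda_n^*=\bo(n^{1/N})\qquad\text{and}\qquad
(\lambda_{n+1}^*)^{N/2}-(\lambda_n^*)^{N/2}\to0\qquad\text{as } n\to\infty.
\]
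Since then, minimisers have been shown to exist in a relaxed setting~\cite{bugi}, and the problem has been studied for unions of rectangles~\cite{frke}. A recent preprint of Dai, Long and Sun~\cite{dls} shows, by a much longer partition argument, that $n$ equal balls are optimal once $n$ is large.

Our aim is to give a simpler proof of the result of~\cite{afk}. The growth estimate only requires a constant test function on each of $n$ balls. This is standard (see, for instance, \cite[Sec.~2.1]{dls}), and we claim no novelty for it. Most of the work in~\cite{afk} concerns the gap. There, a ball is added to a minimiser for $\lambda_n^*$, its size being fixed by an implicit equation, and the union is rescaled with a different boundary parameter on each piece. The ball is controlled through the Robin Faber--Krahn inequality and comparison with the Dirichlet problem, and the eigenvalues through perturbation theory in the boundary parameter.

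We keep the idea of adding a ball, which comes from the Dirichlet arguments of Wolf and Keller~\cite{wolf} and of Colbois and El~Soufi~\cite{colbois}. As in the proof of \cite[Theorem~2.1]{colbois}, we compare each piece with the higher of the optimal values. Our observation is that the eigenvalues of the two pieces need not be matched: if a gap were too large, a whole interval of ball sizes would give domains beating $\lambda_{n+1}^*$, and the constant test function is enough to see this. The limit then follows with no implicit equation, isoperimetric inequality, Dirichlet comparison or perturbation theory, and with a better rate. We do not assume that minimisers exist.

The proof of the two asymptotic statements is complete at the end of Sec.~\ref{sec:asymp}. In Secs.~\ref{sec:gap} and~\ref{sec:wk} we recover the other two theorems of~\cite{afk}, using some elementary facts proved in Sec.~\ref{sec:append}. Results of~\cite{afk} are numbered as in its arXiv version, and none of them is used in our proofs.

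\section{Theoretical results}

By a domain we mean a nonempty bounded open set $\Omega\subset\mathbb{R}^N$ with Lipschitz boundary, possibly disconnected. We write $|\Omega|$ for its volume, $\sigma$ for surface measure, $B(r)$ for the ball of radius $r$ centred at the origin, and $\omega_N=|B(1)|$. For $\alpha>0$, the eigenvalues of
\[
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad
\frac{\partial u}{\partial\nu}+\alpha u=0\quad\text{on }\partial\Omega,
\]
understood in the weak sense, are given by the minimax formula
\begin{equation}
\label{eq:minimax}
\lambda_n(\Omega,\alpha)=\min_{\substack{E\subset H^1(\Omega)\\ \dim E=n}}\ \max_{0\neq u\in E}\
\frac{\int_\Omega|\nabla u|^2\,dx+\alpha\int_{\partial\Omega}u^2\,d\sigma}{\int_\Omega u^2\,dx}.
\end{equation}
Given $V>0$, we set
\[
\lambda_n^*=\lambda_n^*(V,\alpha)=\inf\{\lambda_n(\Omega,\alpha):|\Omega|=V\},
\qquad a_n=(\lambda_n^*)^{N/2}.
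\]

We use two familiar properties of these numbers. First, replacing $\Omega$ by $t\Omega$ and $u$ by $u(\cdot/t)$ multiplies the gradient part of the quotient in~\eqref{eq:minimax} by $t^{-2}$ and the boundary part by $t^{-1}$. Thus
\begin{equation}
\label{eq:scaled}
\lambda_n(t\Omega,\alpha)=t^{-2}\lambda_n(\Omega,t\alpha)\qquad(t>0)
\end{equation}
and
\begin{equation}
\label{eq:shrink}
t^{-1}\lambda_n(\Omega,\alpha)\leq\lambda_n(t\Omega,\alpha)\leq t^{-2}\lambda_n(\Omega,\alpha)\qquad(0<t\leq1).
\end{equation}
Second, if two domains are translated so as to have disjoint closures, the spectrum of their union consists of both spectra, counted with multiplicity. Hence $\lambda_{n+m}(\Omega_1\cup\Omega_2,\alpha)\leq\max\{\lambda_n(\Omega_1,\alpha),\lambda_m(\Omega_2,\alpha)\}$, and on taking infima,
\begin{equation}
\label{eq:union}
\lambda_{n+m}^*(V_1+V_2,\alpha)\leq\max\{\lambda_n^*(V_1,\alpha),\,\lambda_m^*(V_2,\alpha)\}.
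\end{equation}
Take $m=1$, $V_1=(1-s)V$ and $V_2=sV$. The upper bound in~\eqref{eq:shrink}, with $t^N=1-s$, then gives
\begin{equation}
\label{eq:split}
\lambda_{n+1}^*\leq\max\bigl\{(1-s)^{-2/N}\lambda_n^*,\ \lambda_1^*(sV,\alpha)\bigr\}
\qquad\text{for every } s\in(0,1).
\end{equation}

\subsection{Asymptotics of the optimal values and their gaps}
\label{sec:asymp}

The following statement contains Theorem~5 and Corollary~10 of~\cite{afk}.

\begin{theorem}
\label{th:main}
Let $V,\alpha>0$ and $K=\omega_N(N\alpha)^N/V$, and let $B_n$ be a union of $n$ equal balls with disjoint closures and total volume $V$. For every $n\geq1$,
\begin{equation}
\label{eq:growth}
\lambda_n^*\leq\lambda_n(B_n,\alpha)\leq N\alpha\Bigl(\frac{n\omega_N}{V}\Bigr)^{1/N}=(Kn)^{1/N}
\end{equation}
and
\begin{equation}
\label{eq:gap}
a_{n+1}(a_{n+1}-a_n)\leq K.
\end{equation}
In particular, $(\lambda_{n+1}^*)^{N/2}-(\lambda_n^*)^{N/2}\to0$ as $n\to\infty$.
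\end{theorem}

\begin{proof}
The balls of $B_n$ have radius $r=(V/(n\omega_N))^{1/N}$. The locally constant functions on $B_n$ form an $n$-dimensional space on which the quotient in~\eqref{eq:minimax} equals $N\alpha/r$. This proves~\eqref{eq:growth}.

If~\eqref{eq:gap} were false, we could choose $s\in(0,1)$ with
\[
\frac{K}{a_{n+1}^2}<s<1-\frac{a_n}{a_{n+1}}.
\]
For a single ball of volume $sV$, the bound~\eqref{eq:growth} reads $\lambda_1^*(sV,\alpha)\leq(K/s)^{1/N}$. Raising~\eqref{eq:split} to the power $N/2$ would then give the contradiction
\[
a_{n+1}\leq\max\Bigl\{\frac{a_n}{1-s},\ \sqrt{\frac Ks}\,\Bigr\}<a_{n+1}.
\]

Finally, the sequence $a_n$ is nondecreasing. If it is bounded, it converges and its differences tend to zero. If it is unbounded, they tend to zero by~\eqref{eq:gap}.
\end{proof}

\begin{remark}
For $N\geq2$ the unnormalised gaps also vanish in the limit, since $\lambda_{n+1}^*-\lambda_n^*\leq(a_{n+1}-a_n)^{2/N}$. The estimate $\lambda_n^*=\so(n^{4/(3N)+\varepsilon})$, found in \cite[Corollary~10]{afk} by summing the gaps, is contained in~\eqref{eq:growth}. Summation now loses nothing in the exponent, as~\eqref{eq:gap} implies $(\lambda_{n+1}^*)^N-(\lambda_n^*)^N\leq2K$.
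\end{remark}

\subsection{The optimal gap for fixed $n$}
\label{sec:gap}

Theorem~8 of~\cite{afk} bounds each gap in terms of a Robin eigenvalue of the unit ball. Although it is no longer needed for the limit, it also follows from~\eqref{eq:split}, for one particular value of $s$. We shall use the following known facts, whose short proofs we postpone to Sec.~\ref{sec:append}.

\begin{lemma}
\label{lemma:basic}
Let $\Omega$ be a domain, $n\geq1$ and $V,\alpha>0$.
\begin{itemize}
\item[(i)] We have $\lambda_n^*(V,\alpha)>0$.
\item[(ii)] The functions $t\mapsto\lambda_n(t\Omega,\alpha)$ and $v\mapsto\lambda_n^*(v,\alpha)$ are continuous on $(0,\infty)$ and decrease strictly from $\infty$ to $0$.
\item[(iii)] The function $\beta\mapsto\lambda_1(\Omega,\beta)$ is strictly increasing on $(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{theorem}
\label{th:ball}
Let $V,\alpha>0$ and $n\geq1$. Exactly one ball $B^*$ centred at the origin satisfies
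\begin{equation}
\label{eq:ball}
\lambda_1(B^*,t\alpha)=\lambda_n^*,\qquad\text{where } t=\Bigl(\frac{V}{V+|B^*|}\Bigr)^{1/N}.
\end{equation}
With $r=\bigl(\frac{V|B^*|}{\omega_N(V+|B^*|)}\bigr)^{1/N}$ and $R=(V/\omega_N)^{1/N}$, we have
\begin{equation}
\label{eq:comp}
a_{n+1}-a_n\leq\frac{\omega_N}{V}\,\lambda_1(B(1),r\alpha)^{N/2}
<\frac{\omega_N}{V}\,\lambda_1(B(1),R\alpha)^{N/2}.
\end{equation}
\end{theorem}

\begin{proof}
Parametrise the balls $B^*$ by $s=1-t^N\in(0,1)$. Then $tB^*=B(r)$ has volume $sV$, so that $r=s^{1/N}R$. By~\eqref{eq:scaled}, equation~\eqref{eq:ball} becomes
\[
(1-s)^{2/N}L=\lambda_n^*,\qquad\text{where } L=\lambda_1(B(r),\alpha).
\]
By Lemma~\ref{lemma:basic}, the left-hand side decreases continuously and strictly from $\infty$ to $0$ as $s$ runs through $(0,1)$, and the right-hand side is positive. So there is exactly one solution $s$. For this $s$ we have $a_n=(1-s)L^{N/2}$, while~\eqref{eq:split} gives $a_{n+1}\leq L^{N/2}$. Therefore
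\[
a_{n+1}-a_n\leq sL^{N/2}=\frac{\omega_N}{V}(r^2L)^{N/2}=\frac{\omega_N}{V}\,\lambda_1(B(1),r\alpha)^{N/2}.
\]
The strict inequality in~\eqref{eq:comp} follows from $r<R$ and Lemma~\ref{lemma:basic}(iii).
\end{proof}

\subsection{Disconnected minimisers}
\label{sec:wk}

The Wolf--Keller type result \cite[Theorem~4]{afk} is independent of Theorems~\ref{th:main} and~\ref{th:ball}. We include it because it is simply the case of equality in~\eqref{eq:union}. The argument is a condensed form of those in~\cite{wolf,afk}.

\begin{theorem}
\label{th:wk}
Let $V,\alpha>0$ and $n\geq2$. For each $1\leq k\leq n-1$, the function
\[
F_k(s)=\max\{\lambda_k^*(sV,\alpha),\,\lambda_{n-k}^*((1-s)V,\alpha)\}
\]
has a unique minimum point $s_k\in(0,1)$. Write $\xi_1=s_k^{-1/N}$ and $\xi_2=(1-s_k)^{-1/N}$. If $\lambda_n^*$ is attained by a disconnected domain $\Omega^*$, then
\begin{equation}
\label{eq:wk}
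(\lambda_n^*)^{N/2}=\min_{1\leq k\leq n-1}
\bigl\{\lambda_k^*(V,\alpha/\xi_1)^{N/2}+\lambda_{n-k}^*(V,\alpha/\xi_2)^{N/2}\bigr\}.
\end{equation}
Moreover, for some $k$ attaining this minimum, $\Omega^*=\xi_1^{-1}\Omega_1\cup\xi_2^{-1}\Omega_2$, where $\Omega_1$ and $\Omega_2$ attain $\lambda_k^*(V,\alpha/\xi_1)$ and $\lambda_{n-k}^*(V,\alpha/\xi_2)$, respectively.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:basic}(ii), both entries of $F_k$ are continuous, the first decreasing strictly from $\infty$ and the second increasing strictly to $\infty$. They agree at exactly one point $s_k$, which is the unique minimum point. By~\eqref{eq:scaled}, the sum in~\eqref{eq:wk} equals $(\xi_1^{-N}+\xi_2^{-N})F_k(s_k)^{N/2}=F_k(s_k)^{N/2}$. By~\eqref{eq:union}, $F_k(s_k)\geq\lambda_n^*$ for every $k$.

Now split $\Omega^*$ into disjoint domains $U_1$ and $U_2$, with $|U_1|=sV$. Of the first $n$ eigenvalues of $\Omega^*$, let $k$ come from $U_1$ and $n-k$ from $U_2$, ties being broken arbitrarily. Since $\lambda_n(U_i,\alpha)\geq\lambda_n^*(|U_i|,\alpha)>\lambda_n^*$, we have $1\leq k\leq n-1$. Then
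\[
\lambda_n^*=\max\{\lambda_k(U_1,\alpha),\lambda_{n-k}(U_2,\alpha)\}\geq F_k(s)\geq F_k(s_k)\geq\lambda_n^*.
\]
Equality throughout gives~\eqref{eq:wk} and $s=s_k$. Both entries of $F_k(s)$ thus equal $\lambda_n^*$, so these infima are attained by $U_1$ and $U_2$. By~\eqref{eq:scaled}, we may take $\Omega_i=\xi_iU_i$.
\end{proof}

\subsection{Dependence on the volume and the boundary parameter}
\label{sec:append}

For part~(i) of Lemma~\ref{lemma:basic} we use the inequality
\begin{equation}
\label{eq:sobolev}
\|w\|_{L^{N/(N-1)}(\Omega)}\leq C_N\Bigl(\int_\Omega|\nabla w|\,dx+\int_{\partial\Omega}|w|\,d\sigma\Bigr),
\qquad w\in W^{1,1}(\Omega),
\end{equation}
where $C_N$ depends only on $N$. This is the Sobolev inequality for functions of bounded variation, applied to the extension of $w$ by zero \cite[Secs.~5.4 and~5.6]{evga}. In this form it goes back to Maz'ya, and we follow Daners~\cite{dane1} in applying it to the Robin problem.

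\begin{proof}[Proof of Lemma~\ref{lemma:basic}]
(i) Let $\lambda$ be the first eigenvalue of any domain of volume $V$, and $u$ an eigenfunction of unit $L^2$ norm. H\"older's inequality and~\eqref{eq:sobolev} with $w=u^2$ give
\[
V^{-1/N}\leq\|u^2\|_{L^{N/(N-1)}}\leq C_N\bigl(2\sqrt\lambda+\lambda/\alpha\bigr).
\]
Hence $\lambda$ has a positive lower bound depending only on $N$, $V$ and $\alpha$.

(ii) Let $f(t)$ be either $\lambda_n(t\Omega,\alpha)$ or $\lambda_n^*(t^N,\alpha)$. Then $f>0$ by (i), and~\eqref{eq:shrink} gives
\[
(\tau/t)f(\tau)\leq f(t)\leq(\tau/t)^2f(\tau)\qquad\text{for } 0<t\leq\tau.
\]
The two bounds together give continuity. The lower one gives strict monotonicity and the limits at $0$ and $\infty$.

(iii) Since $u$ and $|u|$ have the same quotient in~\eqref{eq:minimax}, there is an eigenfunction $u\geq0$ for $\lambda_1(\Omega,\beta)$. Testing the weak equation with the constant $1$ gives $\beta\int_{\partial\Omega}u\,d\sigma=\lambda_1(\Omega,\beta)\int_\Omega u\,dx>0$. So $u$ has nonzero trace, and lowering $\beta$ strictly lowers the quotient of $u$, and hence the first eigenvalue.
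\end{proof}

\section{Discussion}

The proof of Theorem~\ref{th:main} distinguishes the Robin problem from the Dirichlet problem at only one point: the first eigenvalue of a small ball of radius $r$ is $\bo(r^{-1})$, rather than of order $r^{-2}$. This one fact accounts for both the slow growth of the optimal values and the decay of their gaps.

The decay obtained in~\cite{afk} is $a_{n+1}-a_n=\bo(a_n^{-1/2})$, whereas~\eqref{eq:gap} gives $\bo(a_n^{-1})$. According to \cite[Theorem~1.1]{dls} and the estimate following it, which we have not used above, $a_n\sim\sqrt{Kn}$ when $N\geq2$. The two rates then become $\bo(n^{-1/4})$ and $\bo(n^{-1/2})$. The latter is of the best possible order, because the first $n-1$ gaps add up to $a_n-a_1$.

\end{document}
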